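\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\L{\mathcal{L}}
\def\Be{\mathcal{B}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\g{\mathfrak{g}}
\def\e{\mathbf{e}}
\newtheorem{theorem}{\hspace*{\parindent}Theorem}
\newtheorem{lemma}{\hspace*{\parindent}Lemma}
\newtheorem{corollary}{\hspace*{\parindent}Corollary}[theorem]
\newtheorem{known}{\hspace*{\parindent}Theorem}
\renewcommand{\theknown}{\Alph{known}}

\title{The delta neutral $H$ function of Fox\\ at all singular points of its Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\parbox{12cm}{
\small\textbf{Abstract.} Karp and Prilepkina expanded the delta neutral function $H^{p,0}_{q,p}$ around its positive singular point. We extend this expansion to every singular point on every sheet of an arbitrary delta neutral function $H^{m,n}_{q,p}$, for all positive scaling factors and complex parameters. The same series occurs at all these points, multiplied by an explicit constant. We determine all branches, the exact singular set, which typically projects onto a dense subset of a circle, and the exact radii of convergence of the singular and regular parts. Finally, we compute the Zariski closure of the monodromy group in the dense case. It is an infinite dimensional linear, symplectic or orthogonal group, unless the integrand reduces to Euler's beta function or its reciprocal.}
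\end{center}

\bigskip

\paragraph{1. Introduction and preliminaries.}
Near $z=1$ Meijer's function $G^{p,0}_{p,p}$ is a power of $1-z$ times a power series, whose coefficients were computed by N{\o}rlund \cite{Norlund}. The hypergeometric differential equation gives his expansion a global meaning. Along whatever path a solution is continued, its finite nonzero singularities lie over $z=1$, and its variation around each of them is a multiple of N{\o}rlund's series. The resulting monodromy groups were classified by Beukers and Heckman \cite{BH}. In this paper we establish the corresponding facts for Fox's function
\begin{equation}\label{eq:Fox}
H^{m,n}_{q,p}(z)=\frac{1}{2\pi i}\int\limits_{\L}
\frac{\prod_{k=1}^{m}\Gamma(A_ks+a_k)\prod_{j=1}^{n}\Gamma(1-b_j-B_js)}
{\prod_{j=n+1}^{q}\Gamma(B_js+b_j)\prod_{k=m+1}^{p}\Gamma(1-a_k-A_ks)}z^{-s}ds,
\end{equation}
for which no such equation is available. Here $A_k,B_j>0$, $a_k,b_j\in\C$ and $z$ lies on the Riemann surface of the logarithm. The contour leaves the poles of the first product in the numerator on its left and those of the second on its right. Put
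\begin{gather*}
\Delta=\sum_{j=1}^qB_j-\sum_{k=1}^pA_k,\qquad
\mu=\sum_{j=1}^qb_j-\sum_{k=1}^pa_k+\frac{p-q}{2},\\
\rho=\prod_{k=1}^pA_k^{A_k}\prod_{j=1}^qB_j^{-B_j},\qquad
\nu=(2\pi)^{(p-q)/2}\prod_{k=1}^pA_k^{a_k-1/2}\prod_{j=1}^qB_j^{1/2-b_j}.
\end{gather*}
We assume throughout that $\Delta=0$, which is the delta neutral case of \cite{KP}. Then $\L$ is a left loop $\L_{-\infty}$ for $|z|<\rho$ and a right loop $\L_{+\infty}$ for $|z|>\rho$. Both loops start on a horizontal ray below the poles and end on one above them, see \cite[Sections~1.1, 1.2]{KilSaig}.

By Stirling's series \cite[Lemma~1]{KP}, as $s\to\infty$ with $|\arg s|\le\pi-\delta$,
\begin{equation}\label{eq:W}
W(s):=\rho^{-s}\frac{\prod_{k=1}^p\Gamma(A_ks+a_k)}{\prod_{j=1}^q\Gamma(B_js+b_j)}\sim\nu\sum_{r=0}^{\infty}l_rs^{-\mu-r},
\end{equation}
where $l_0=1$ and, in terms of the Bernoulli polynomials,
$$
l_r=\frac1r\sum_{N=1}^r\frac{(-1)^{N+1}}{N+1}
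\biggl[\sum_{k=1}^p\frac{\Be_{N+1}(a_k)}{A_k^N}-\sum_{j=1}^q\frac{\Be_{N+1}(b_j)}{B_j^N}\biggr]l_{r-N}.
$$
The main theorem of Karp and Prilepkina \cite[Theorem~1]{KP} is the expansion
\begin{equation}\label{eq:KP}
H^{p,0}_{q,p}(\rho t)=\nu t^{\theta+1}(1-t)^{\mu-1}\sum_{N=0}^{\infty}(1-t)^N
\sum_{r+k=N}\frac{(-1)^kl_r}{k!\,\Gamma(r+\mu)}\Be^{(N+\mu)}_k(-\theta),
\end{equation}
in which $\theta$ is arbitrary and $\sum_k\Be_k^{(\sigma)}(a)y^k/k!=e^{ay}(y/(e^y-1))^\sigma$. It was claimed to converge for $|1-t|<1$. Karp \cite[Theorem~6]{Karp} later corrected this. If $\alpha$ is the least scaling factor, he proved convergence in that disk for $\alpha\ge1/6$, and in $|1-t|<2\sin\pi\alpha$ otherwise. A similar expansion of the Fox-Wright function at its first singular point was derived in \cite{KPFW} for $\alpha>1/6$. The behavior and the monodromy of that function at this point had been studied by Aomoto and Iguchi \cite{AI}. The basic global result is due to Braaksma \cite[Theorem~2]{Braaksma}, who continued (\ref{eq:Fox}) once across the circle $|z|=\rho$, away from a discrete set of possible singularities.

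The first purpose of this paper is to describe all singularities of all branches of (\ref{eq:Fox}), allowing any number of crossings of the circle. Theorems~\ref{th:local} and \ref{th:global} show that each singularity is given by the series (\ref{eq:KP}) times an explicit constant, with logarithmic and polar terms if $\mu$ is an integer. They also tell exactly which points are singular and how far the expansions converge. Formula (\ref{eq:KP}) itself corresponds to one point on one sheet, with $m=p$ and $n=0$. Our starting point is Braaksma's idea of subtracting a trigonometric polynomial from the integrand. The reappearance of one series at different singular points is an instance of resurgence in the sense of \'{E}calle. For a single gamma function it is worked out by Sauzin \cite{Sauzin}, who also explains how general theory excludes natural boundaries in such problems.

The second purpose is to find how the branches are related to each other. For incommensurable scaling factors they generally span a space of infinite dimension. In Section~3 we prove the analogue of the Beukers-Heckman classification for this case.

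\paragraph{2. Main results for the $H$ function.}
Write $\e(y)=e^{2\pi iy}$ and introduce the variables
$$
z=\rho t,\qquad t=\e(w)=e^{-x},\qquad x=-2\pi iw.
$$
The circle $|z|=\rho$ becomes the real $w$ axis. Let $f(w)$, $\Im w>0$, and $f^*(w)$, $\Im w<0$, be the integrals (\ref{eq:Fox}) over $\L_{-\infty}$ and $\L_{+\infty}$. For $\Im w>0$ and $\lambda\in\R$ put
$$
h(w)=H^{p,0}_{q,p}(\rho\,\e(w)),\qquad h_\lambda(w)=h(w-\lambda).
$$
The reflection formula and the condition $\Delta=0$ give $W=W^*S$, where
\begin{gather*}
W^*(s)=e^{-i\pi\mu}(2\pi)^{p-q}\rho^{-s}\frac{\prod_{j=1}^q\Gamma(1-b_j-B_js)}{\prod_{k=1}^p\Gamma(1-a_k-A_ks)},\\
S(s)=\frac{\prod_{j=1}^q(1-\e(B_js+b_j))}{\prod_{k=1}^p(1-\e(A_ks+a_k))}.
\end{gather*}
Since $\Be_N(1-a)=(-1)^N\Be_N(a)$, Stirling's series shows that $W^*$ has the expansion (\ref{eq:W}) in the sector $\delta\le\arg s\le2\pi-\delta$. The integrand of (\ref{eq:Fox}) equals $W^*(s)R_0(s)\e(-sw)$ with
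$$
R_0(s)=e^{i\pi\mu}(2\pi)^{m+n-p}\frac{\prod_{j=n+1}^{q}2\sin\pi(B_js+b_j)}{\prod_{k=1}^{m}2\sin\pi(A_ks+a_k)}.
$$
For $m=p$, $n=0$ we have $f=h$ and $R_0=S$. Let $h^*(w)$, $\Im w<0$, be the integral of $W^*(s)\e(-sw)/(2\pi i)$ over a right loop going counterclockwise around all poles of $W^*$.

Denote by $\E$ the ring of finite sums $P=\sum c_\lambda e_\lambda$, where $e_\lambda(s)=\e(\lambda s)$, $\lambda\in\R$. It acts on functions of $w$ by $(P\cdot g)(w)=\sum c_\lambda g(w-\lambda)$. For our integrals this amounts to multiplying the integrand by $P$. By geometric series, a quotient $R$ of two elements of $\E$ has, for large $K$, absolutely convergent expansions
$$
R=\sum R^+_\lambda e_\lambda\quad(\Im s\ge K),\qquad R=\sum R^-_\lambda e_\lambda\quad(\Im s\le-K).
$$
The first has finitely many frequencies $\lambda$ below any given bound, and the second has finitely many above it. Define
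$$
[R]_\lambda=R^+_\lambda-R^-_\lambda,\qquad
T_\omega R=\sum_{\lambda<\omega}R^+_\lambda e_\lambda+\sum_{\lambda\ge\omega}R^-_\lambda e_\lambda\in\E.
$$
The set where $[R]_\lambda\ne0$ is discrete, by which we always mean that it has no finite limit points. All branches of the $H$ function will be found among
$$
g_P=f+P\cdot h,\qquad g^*_P=f^*+P\cdot h^*,\qquad P\in\E.
$$
With $P=\sum c_\lambda e_\lambda$ we associate
\begin{equation}\label{eq:kappa}
R_P=R_0+PS,\qquad \kappa_\omega(g_P)=[R_P]_\omega=[R_0]_\omega+\sum c_\lambda d_{\omega-\lambda},
\end{equation}
where $d_\lambda=[S]_\lambda$. Finally, for real $\lambda\neq0$ put
$$
\tau(\lambda)=\sum_{k:\,\lambda/A_k\in\Z}A_k\,\e(a_k\lambda/A_k)-\sum_{j:\,\lambda/B_j\in\Z}B_j\,\e(b_j\lambda/B_j).
$$
Let $\Lambda\subset\R$ be the group generated by the numbers $\lambda$ with $\tau(\lambda)\ne0$, and let $\omega_1$ be the least of their moduli ($\omega_1=\infty$ if there are none).

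\begin{lemma}\label{lm:group}
We have $d_0=1-\e(\mu)$ and $\omega_1=\inf\{|\lambda|:\lambda\ne0,\ d_\lambda\ne0\}$. The finite sums of numbers $\lambda$ with $d_\lambda\ne0$, including the empty sum, are precisely the elements of $\Lambda$.
\end{lemma}

\textbf{Proof.} The function $S$ tends to $1$ as $\Im s\to+\infty$ and to $\e(\mu)$ as $\Im s\to-\infty$. This gives $d_0$. Expanding $\log S$ we get
\begin{equation}\label{eq:dtau}
\begin{split}
1+\sum_{\lambda>0}d_\lambda e_\lambda&=\exp\sum_{\lambda>0}\frac{\tau(\lambda)}{\lambda}e_\lambda,\\
1-\e(-\mu)\sum_{\lambda<0}d_\lambda e_\lambda&=\exp\sum_{\lambda<0}\frac{\tau(\lambda)}{|\lambda|}e_\lambda.
\end{split}
\end{equation}
Hence on each open half-line the supports of $d$ and $\tau$ have the same point nearest to the origin and generate the same semigroup. It remains to show that the semigroup generated by the whole support of $\tau$ contains $-\lambda$ whenever $\tau(\lambda)\ne0$.

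For integers $N\ne0$ only the scaling factors commensurable with $\lambda$ contribute to $\tau(N\lambda)$. For such a factor, $N\lambda/A_k\in\Z$ is a divisibility condition on $N$, and its indicator is an average of $N$-th powers of roots of unity. So $\tau(N\lambda)$ is a finite sum $\sum c_j\zeta_j^N$ with distinct $\zeta_j\ne0$. It is nonzero at $N=1$. By Vandermonde's determinant it is also nonzero at some $N<0$, and $-\lambda=N\lambda+(|N|-1)\lambda$. $\hfill\square$

For $P=0$ the second claim of the next lemma is a form of Braaksma's theorem, and the proof follows his method.

\begin{lemma}\label{lm:cross}
Let $P\in\E$, $\omega\in\R$, $\kappa=[R_P]_\omega$ and $T=T_\omega R_P$. For large $K$ put
$$
J(w)=\frac1{2\pi i}\int_{iK}^{iK-\infty}W^*(s)\e(-sw)ds,\qquad\Im w>0.
$$
Then $g_P(w)-\kappa J(w-\omega)$ extends holomorphically to a neighborhood of $\omega$. If $\kappa=0$, the continuation of $g_P$ through $\omega$ to the lower half-plane is $g^*_T$.
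\end{lemma}

\textbf{Proof.} For $|\Im s|\ge K$ both $S$ and $1/S$ are bounded. Using Stirling's series for $W$ on the right and for $W^*$ on the left, we see that both functions are $O(|s|^{-\Re\mu})$ on this whole set. Compose $\L_{-\infty}$ and $\L_{+\infty}$ of horizontal rays and a common arc from $-iK$ to $iK$ which avoids the poles of all gamma factors. Write
$$
I_\pm[F](w)=\frac1{2\pi i}\int_{\L_{\pm\infty}}F(s)\e(-sw)ds.
$$
The integrals $I_+[W]$ and $I_-[W^*]$ reduce to finitely many residues, so they extend to entire functions. Moreover, $h=I_-[W]-I_+[W]$ and $h^*=I_-[W^*]-I_+[W^*]$. Therefore, with $F=W^*(R_P-T)$,
$$
g_P=I_-[F]+E,\qquad g^*_T=I_+[F]+E,
$$
where $E=T\cdot I_-[W^*]-P\cdot I_+[W]$ is entire.

The difference $R_P-T$ equals $\sum_{\lambda\ge\omega}[R_P]_\lambda e_\lambda$ for $\Im s\ge K$ and $-\sum_{\lambda<\omega}[R_P]_\lambda e_\lambda$ for $\Im s\le-K$. Subtracting $\kappa J(w-\omega)$ from $I_-[F]$ removes the term $\lambda=\omega$ on the upper ray. After this, for some $\varepsilon>0$, the integrands in both half-planes $|\Im s|\ge K$ are bounded by
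$$
C|s|^{-\Re\mu}\exp\bigl(2\pi\Re s\,\Im w-2\pi(\varepsilon-|\Re w-\omega|)|\Im s|\bigr).
$$
For $\Im w>0$ and $|\Re w-\omega|<\varepsilon$ we may thus rotate both rays to the vertical position. The resulting integral is holomorphic in the whole strip $|\Re w-\omega|<\varepsilon$. If $\kappa=0$ and $\Im w<0$, we may rotate the rays further to the right, which gives $I_+[F]$. $\hfill\square$

\begin{theorem}\label{th:local}
Suppose $\Delta=0$, $g=g_P$ with $P\in\E$, and $\omega\in\R$. Then
\begin{equation}\label{eq:main}
g(w)=\kappa_\omega(g)\Phi(w-\omega)+\varphi(w),
\end{equation}
where $\varphi$ is holomorphic at $\omega$, the constant $\kappa_\omega(g)$ is given by \emph{(\ref{eq:kappa})}, and
$$
\Phi(w)=\begin{cases}
\dfrac{h(w)}{1-\e(\mu)},&\mu\notin\Z,\\[12pt]
\displaystyle-\frac1{2\pi i}\Bigl(h(w)\log x+\nu\sum_{0\le j\le-\mu}\frac{(-1)^jj!\,l_{-\mu-j}}{x^{j+1}}\Bigr),&\mu\in\Z.
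\end{cases}
$$
Furthermore\emph{:}

\emph{(i)} Near $w=0$ the function $h$ is given by \emph{(\ref{eq:KP})}, for any $\theta\in\C$, and by
\begin{equation}\label{eq:hx}
h(w)=\nu x^{\mu-1}\sum_{r=0}^\infty\frac{l_rx^r}{\Gamma(r+\mu)}.
\end{equation}
The radius of convergence of the last series is exactly $2\pi\omega_1$.

\emph{(ii)} The point $\omega$ is singular for $g$ if and only if $\kappa_\omega(g)\ne0$. A small counterclockwise circuit around $\omega$ takes $g$ to
\begin{equation}\label{eq:circuit}
M_\omega g=g-\kappa_\omega(g)h_\omega.
\end{equation}

\emph{(iii)} The radius of convergence of the Taylor series of $\varphi$ at $\omega$ is the distance from $\omega$ to the set of real $\lambda\ne\omega$ such that
$$
\begin{array}{ll}
d_0\kappa_\lambda(g)\ne d_{\lambda-\omega}\kappa_\omega(g),&\text{if }\mu\notin\Z,\\[3pt]
\kappa_\lambda(g)\ne0~\text{ or }~d_{\lambda-\omega}\kappa_\omega(g)\ne0,&\text{if }\mu\in\Z.
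\end{array}
$$
\end{theorem}

\textbf{Remark.} In particular, $\kappa_\omega(g)$ depends only on the function $g$ and not on the choice of $P$. For $\mu\notin\Z$ the regular part $\varphi$ is again of the form $g_P$, so the proof of Lemma~\ref{lm:cross} represents it near $\omega$ by a convergent integral.

\textbf{Proof.} \textbf{Step~1}. We begin with (\ref{eq:circuit}). Let $\kappa=[R_P]_\omega$. For small $\varepsilon>0$ we have $T_{\omega+\varepsilon}R_P-T_{\omega-\varepsilon}R_P=\kappa e_\omega$ and $T_{\omega+\varepsilon}(e_\omega S)=e_\omega$. Hence
$$
T_{\omega-\varepsilon}R_P=T_{\omega+\varepsilon}R_{P-\kappa e_\omega}.
$$
By Lemma~\ref{lm:cross} the continuation of $g$ through $\omega-\varepsilon$ coincides with that of $g-\kappa h_\omega$ through $\omega+\varepsilon$. This proves (\ref{eq:circuit}). Taking $g=h$ and $\omega=0$, we find that the circuit multiplies $h$ by $1-d_0=\e(\mu)$.

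\textbf{Step~2}. Up to an entire function, $J$ equals
\begin{equation}\label{eq:J}
-\frac1{2\pi i}\int_{y_0}^\infty W^*(-y)e^{-xy}dy
\end{equation}
with large $y_0$. Turning the ray through angles up to $\pm3\pi/4$ continues $J$ to $|\arg x|\le\pi$ and shows that it grows there at most like a power of $1/|x|$ as $x\to0$. Since $h-d_0J$ is holomorphic at $0$, the same is true of $h$. By Step~1 the function $x^{1-\mu}h$ is single-valued near $0$, so it has at most a pole there.

To find its Laurent series, let $x\to0+$. Deform the loop defining $h$ into the rays $\arg s=\pm3\pi/4$ joined by an arc of the circle $|s|=1/x$. By Hankel's formula the first $N$ terms of (\ref{eq:W}) yield the first $N$ terms of (\ref{eq:hx}), while the remainder contributes $O(x^{N+\Re\mu-1})$. Thus (\ref{eq:hx}) converges and holds near $0$. The substitution $1-t=1-e^{-x}$ in Cauchy's formula shows that the coefficient of $(1-t)^k$ in $t^{-\theta-1}(x/(1-t))^{\beta-1}$ is
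$$
\mathop{\mathrm{res}}_{x=0}\ \frac{e^{\theta x}}{x^{k+1}}\Bigl(\frac{x}{1-e^{-x}}\Bigr)^{\beta+k}=\frac{(-1)^k}{k!}\Be_k^{(\beta+k)}(-\theta).
$$
With $\beta=r+\mu$ this converts (\ref{eq:hx}) into (\ref{eq:KP}).

\textbf{Step~3}. If $\kappa=0$, then (\ref{eq:main}) is contained in Lemma~\ref{lm:cross}. Otherwise we must show that $J-\Phi$ is holomorphic at $0$. For $\mu\notin\Z$ this holds because $h-d_0J$ is holomorphic. Let $\mu\in\Z$, so that $h$ is holomorphic at $0$. By Lemma~\ref{lm:cross} and (\ref{eq:circuit}) the circuit takes $J$ to $J-h$. Hence $J+(2\pi i)^{-1}h\log x$ is single-valued, and by Step~2 it has at most a pole. Inserting Stirling's series into (\ref{eq:J}) gives
$$
J=-\frac{\nu}{2\pi i}\sum_{0\le j\le-\mu}\frac{(-1)^jj!\,l_{-\mu-j}}{x^{j+1}}+O(\log(1/x)),\qquad x\to0+.
$$
This identifies the principal part and proves (\ref{eq:main}). As $\nu l_0\neq0$, the function $\Phi$ is unbounded at $0$ if $\mu\in\{0,-1,\ldots\}$ and branched there otherwise. This completes (ii).

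\textbf{Step~4}. We use the following consequence of the identity theorem. Suppose a function holomorphic in the upper half-plane extends across every point of a real interval, and its extension across one of these points is holomorphic in the lower half-plane. Then it is holomorphic in the union of both half-planes and the interval. By Lemma~\ref{lm:cross} this applies to $x^{1-\mu}h$ and to $\varphi$. So for each of them the radius of convergence, in the variable $w$, is the distance to the nearest real point across which it does not extend from above.

For $x^{1-\mu}h$ this distance is $\omega_1$, by (ii) and Lemma~\ref{lm:group}. If $\mu\notin\Z$, then (iii) follows from (ii) applied to $\varphi=g-\kappa h_\omega/d_0$. If $\mu\in\Z$, then near $\lambda\ne\omega$ the function $\varphi$ differs by a holomorphic function from
$$
\Bigl(\kappa_\lambda(g)+\frac{\kappa\,d_{\lambda-\omega}}{2\pi i}\log\bigl(-2\pi i(w-\omega)\bigr)\Bigr)\Phi(w-\lambda).
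$$
When $\kappa d_{\lambda-\omega}=0$, this is singular exactly if $\kappa_\lambda(g)\ne0$. When $\kappa d_{\lambda-\omega}\ne0$, we have $h\not\equiv0$ by (ii). Then $\Phi$ is branched, and so is the product. $\hfill\square$

\begin{corollary}\label{cr:radius}
The series in \emph{(\ref{eq:KP})} converges throughout the disk $|1-t|<1$ if and only if $\omega_1\ge1/6$. Its radius of convergence equals $2\sin(\pi\min(\omega_1,1/6))$, unless $t^{-\theta-1}H^{p,0}_{q,p}(\rho t)$ is holomorphic at $t=0$. In that case it equals $2\sin\pi\omega_1$ for $\omega_1\le1/2$ and is infinite for $\omega_1>1/2$.
\end{corollary}

\textbf{Proof.} The sum $\psi$ of the series is $x^{1-\mu}h$ times a function which is holomorphic and zero-free for $|\Re w|<1$. Thus $\psi$ is holomorphic in the $t$ plane cut along $(-\infty,0]$ and along the arc $\{\e(u):\omega_1\le|u|\le1/2\}$. If the arc is not empty, one of its ends is singular, and their distance from $1$ is $2\sin\pi\omega_1$. This settles the case when $t=0$ is singular. Otherwise $\psi$ is holomorphic in $|t|<1$ and the cut $(-1,0]$ can be removed, which gives the claim for $\omega_1\le1/2$. For $\omega_1>1/2$ the values of $\psi$ on the lines $\Re w=\pm1/2$ agree when $\Im w>0$, hence everywhere, and $\psi$ is entire in $t$. $\hfill\square$

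\textbf{Remark.} We always have $\omega_1\ge\alpha$, and the radius given in \cite{Karp} is in general only a lower bound. For example, the ratio $\Gamma(s/8+a)\Gamma(s/8+a+1/2)/\Gamma(s/4+b)$ has $\alpha=1/8$ but $\omega_1\ge1/4$.

The next theorem shows that (\ref{eq:main}) accounts for every singularity of the $H$ function. By a branch we mean the result of continuing $f$ along a path in the $w$ plane.

\begin{theorem}\label{th:global}
Suppose $\Delta=0$.

\emph{(i)} The branches of $f$ in the upper half-plane are exactly the functions $M_{\lambda_1}^{\pm1}\cdots M_{\lambda_N}^{\pm1}f$ with $N\ge0$, $\lambda_j\in\R$. Each has the form $g_P$. The branches in the lower half-plane are their continuations given by Lemma~\emph{\ref{lm:cross}}.

\emph{(ii)} Let $\gamma:[0,1]\to\C$ be any continuous path with $\Im\gamma(0)>0$ such that $f$ can be continued along $\gamma|_{[0,1)}$ but not along $\gamma$. Then $\omega=\gamma(1)$ is real. Near the end of the path the continuation has the form \emph{(\ref{eq:main})} with a nonzero constant, $\Phi$ being continued along the path.

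\emph{(iii)} The set of all such points $\omega$ is exactly
$$
\Sigma=\{\lambda:[R_0]_\lambda\ne0\}+\Lambda.
$$
For $H^{p,0}_{q,p}$ with $\Lambda\ne\{0\}$ this means that $\Sigma=\Lambda$.
\end{theorem}

\textbf{Remark.} If no two scaling factors are commensurable, then $\Lambda=\sum A_k\Z+\sum B_j\Z$ is dense in $\R$. The singular points of $H^{p,0}_{q,p}$ then project onto a dense subset of the circle $|z|=\rho$, although each is isolated on its own sheet.

\textbf{Proof.} (i) The maps $M_\omega$ and their inverses $g\mapsto g+\e(-\mu)\kappa_\omega(g)h_\omega$ preserve the family $\{g_P\}$. By Theorem~\ref{th:local} all the listed functions are branches. For the converse we must also cross the real axis upward.

Let $Q\in\E$ and $U=(R_0-Q)/S$. For $v$ outside the discrete set where $[U]_v\ne0$, put $P=-T_vU$. The upper expansion of $U+P$ contains only frequencies greater than $v$, and the lower one only frequencies less than $v$. Multiplication by $S$ preserves this property, so $R_P-Q=S(U+P)$ has it too. Hence $[R_P]_v=0$ and $T_vR_P=Q$. By Lemma~\ref{lm:cross}, $g^*_Q$ continues through $v$ to $g_P$. When $v$ increases past a point $\omega$ of the discrete set, this continuation changes by $M_\omega$. So any two upward continuations of $g_Q^*$ differ by a finite product of the maps $M_\omega^{\pm1}$. Any continuation can be carried out along a polygonal line which crosses the real axis finitely often, and the crossing points can be moved slightly. Induction on their number proves (i).

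(ii) Every branch is holomorphic in its half-plane, so $\omega$ is real. Let $D$ be a disk centered at $\omega$ of radius less than $\omega_1/2$. A final part of $\gamma$ lies in $D$. By (i), the germ at its initial point can be continued inside $D$ to a branch $g$ in the upper half-plane. By Theorem~\ref{th:local} and the argument of Step~4, the function
$$
g(w)-\sum_{\lambda\in D\cap\R}\kappa_\lambda(g)\Phi(w-\lambda)
$$
is holomorphic in $D$. The sum is finite. Each $\Phi(w-\lambda)$ can be continued along all paths in $D\setminus\{\lambda\}$, and all its determinations are singular at $\lambda$. Hence this part of $\gamma$ avoids the points with $\kappa_\lambda(g)\ne0$ before its end, and at the end only the term $\lambda=\omega$ can be singular. This proves (ii), with $\kappa_\omega(g)\ne0$.

(iii) By the proof of (ii), $\Sigma$ consists of those $\omega$ for which $\kappa_\omega(g)\ne0$ for some branch $g$. It contains $\Sigma_0=\{\lambda:[R_0]_\lambda\ne0\}$. Since $d$ is supported in $\Lambda$, formulas (\ref{eq:kappa}), (\ref{eq:circuit}) and induction give $\Sigma\subset\Sigma_0+\Lambda$. Conversely, suppose $\kappa_\omega(g)\ne0$ and $d_\lambda\ne0$. Then
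$$
\kappa_{\omega+\lambda}(g)-\kappa_{\omega+\lambda}(M_\omega g)=\kappa_\omega(g)d_\lambda\ne0,
$$
so $\omega+\lambda\in\Sigma$. Lemma~\ref{lm:group} now yields $\Sigma+\Lambda\subset\Sigma$. $\hfill\square$

\paragraph{3. The monodromy group.}
If two ratios $W$, $W_1$ of the form (\ref{eq:W}) have the same function $S$, then $W/W_1=W^*/W_1^*$. By Stirling's series this meromorphic function has power growth in all directions, so it is rational. In particular, if $\Lambda\subset\delta\Z$ with $\delta>0$, then $S$ has period $1/\delta$ and $W(s+1/\delta)/W(s)$ is rational. Then $h$ satisfies a hypergeometric equation in $z^{1/\delta}$, which is the setting of \cite{BH}. From now on we assume that $\Lambda$ is not cyclic, and hence dense.

Let $V$ be the span of the functions $h_\lambda$, $\lambda\in\Lambda$, modulo the entire functions in it. Let $\Pi$ be the span of the functionals $\kappa_\omega$, $\omega\in\Lambda$. By Theorem~\ref{th:local} they separate the points of $V$, and
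$$
\kappa_\omega(h_\lambda)=d_{\omega-\lambda},\qquad M_\omega=1-h_\omega\otimes\kappa_\omega,\qquad\det M_\omega=\e(\mu).
$$
The monodromy group $\G$ is generated by the operators $M_\omega$, $\omega\in\Lambda$. For finite $F\subset\Lambda$ let $\G_F$ be generated by those with $\omega\in F$. It lies in the algebraic group of invertible elements of $1+\mathrm{span}\{h_\lambda\otimes\kappa_\omega:\lambda,\omega\in F\}$. Denote its Zariski closure by $\overline{\G}_F$ and put $\overline{\G}=\bigcup_F\overline{\G}_F$. An operator is called finitary if it differs from $1$ by an operator of finite rank. We call the parameters self-dual if there is a homomorphism $\chi:\Lambda\to\C^*$ such that $\tau(\lambda)=\chi(\lambda)\tau(-\lambda)$ for all nonzero $\lambda\in\Lambda$.

We will need two classification results. The first is due to Shephard and Todd \cite{ST}. The second is due to Baranov \cite{Baranov}, see also \cite[Theorem~1.3]{BS}.

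\begin{known}\label{th:ST}
A finite irreducible group generated by complex reflections of a space of dimension greater than $8$ is either the symmetric group $S_N$ acting on the vectors of $\C^N$ with zero sum, or a monomial group on $\C^N$ which is an extension of $S_N$ by a nontrivial diagonal group.
\end{known}

\begin{known}\label{th:Baranov}
Let $\g$ be a complex Lie algebra of finite rank operators acting irreducibly on an infinite dimensional space $V$. Then either $\g$ is $V\otimes\Pi'$ or its traceless part, for a space $\Pi'$ of functionals separating points, or $\g$ consists of all finite rank operators which are skew with respect to a nondegenerate symmetric or alternating form.
\end{known}

\begin{theorem}\label{th:group}
Suppose $\Delta=0$ and $\Lambda$ is dense. Then $V$ is an irreducible $\G$-module of infinite dimension, and the following holds.

\emph{(a)} If for some $A,B>0$ with $A/B\notin\Q$ and some $a,b\in\C$
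\begin{equation}\label{eq:beta}
S=\Bigl(\frac{1-XY}{(1-X)(1-Y)}\Bigr)^{\pm1},\quad X=\e(As+a),\quad Y=\e(Bs+b),
\end{equation}
then $\overline{\G}=\G$ is the group of all finitely supported permutations of a countable set, acting on finitely supported vectors with zero sum.

\emph{(b)} If \emph{(\ref{eq:beta})} fails, $2\mu\in\Z$ and the parameters are self-dual, then $\overline{\G}$ is the group of all finitary isometries of a nondegenerate bilinear form on $V$. The form is alternating for $\mu\in\Z$ and symmetric otherwise.

\emph{(c)} In all other cases $\overline{\G}$ consists of all operators in $1+V\otimes\Pi$ whose determinant lies in the smallest algebraic subgroup of $\C^*$ containing $\e(\mu)$.
\end{theorem}

\textbf{Remark.} In case (a), $W(s)$ is an exponential times a rational function times $\mathrm{B}(As+a,Bs+b)^{\pm1}$, where $\mathrm{B}$ is Euler's beta function. If $p+q\ge4$ and $\Delta=0$ is the only rational relation between the scaling factors, then (a) does not occur and self-duality is equivalent to $2\mu\in\Z$. The type of the group then depends on $\mu$ alone.

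\textbf{Proof.} \textbf{Step~1}. By Lemma~\ref{lm:group} one can pass from any point of $\Lambda$ to any other along a chain $\lambda_0,\ldots,\lambda_N$ with all $d_{\lambda_j-\lambda_{j-1}}\ne0$. The product $(1-M_{\lambda_N})\cdots(1-M_{\lambda_0})$ is a nonzero multiple of $h_{\lambda_N}\otimes\kappa_{\lambda_0}$. Thus the linear span of $\G$ contains $V\otimes\Pi$, and both $V$ and $\Pi$ are irreducible. Each element of $V$ has a discrete singular set, while the union of these sets is $\Lambda$. So $\dim V=\infty$.

Let $\g$ be the union of the Lie algebras $\g_F$ of the groups $\overline{\G}_F$. It is normalized by $\G$. We will also use the translations $\sigma_\lambda:h_\omega\mapsto h_{\omega+\lambda}$, $\lambda\in\Lambda$, which satisfy $\sigma_\lambda M_\omega\sigma_{-\lambda}=M_{\omega+\lambda}$. In Steps~2--4 we assume that $\g$ is reducible and deduce (\ref{eq:beta}).

\textbf{Step~2}. We claim that either $\G$ is the permutation group described in (a), or there is a nontrivial abelian group $D$ of diagonalizable finitary operators normalized by $\G$ and by all $\sigma_\lambda$.

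First let $\g\ne0$, and let $U$ be a proper nonzero $\g$-submodule. List the elements of $\G$ as $\gamma_0=1,\gamma_1,\ldots$ so that for $k\geq1$ we have $\gamma_k=\gamma_jM_\omega^{\pm1}$ with some $j<k$. Then $\gamma_jU\cap\gamma_kU$ has codimension at most one in both spaces. So the submodules $\sum_{k\le N}\gamma_kU$ and $\bigcap_{k\le N}\gamma_kU$ form a chain with steps of dimension at most one. By Step~1 its union is $V$ and its intersection is zero. It cuts out a complete invariant flag on a finite dimensional faithful $\g_F$-submodule. Hence the identity component $\overline{\G}_F^{\,\circ}$ is solvable for every $F$.

Let $y\in\overline{\G}_F^{\,\circ}$ be unipotent. For each $F'\supset F$ it lies in the unipotent radical of $\overline{\G}_{F'}$, and so acts trivially on the composition factors of finite dimensional $\overline{\G}_{F'}$-submodules of $V$. Therefore $\mathrm{tr}((y-1)\gamma)=0$ for all $\gamma\in\G$, and hence for all $\gamma\in V\otimes\Pi$. This forces $y=1$. Thus the groups $\overline{\G}_F^{\,\circ}$ are tori, and we take their union for $D$.

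Now let $\g=0$, so that all $\G_F$ are finite. Exhaust $\Lambda$ by increasing finite sets $F$ in which one can pass from any point to any other along a chain inside $F$. By averaging, $V$ is the direct sum of $U_F=\mathrm{span}\{h_\lambda:\lambda\in F\}$ and the space of vectors fixed by $\G_F$. So $\G_F$ acts on $U_F$ faithfully, and irreducibly as in Step~1. We may assume $\dim U_F>8$ and apply Theorem~\ref{th:ST}. The diagonal subgroup $D_F$, trivial in the case of $S_N$, is the largest abelian normal subgroup of $\G_F$.

Let $F\subset F'$, and use the monomial coordinates of $\G_{F'}$. Each $M_\omega$, $\omega\in F$, either interchanges two coordinate lines or rescales one, and $h_\omega$ is supported on these coordinates. The supports of $h_\omega$ and $h_\lambda$ meet if $d_{\omega-\lambda}\ne0$. So $\G_F$ induces the full symmetric group on the union of the supports, which has more than $8$ elements. The image of $D_F$ in this group is trivial, whence $D_F\subset D_{F'}$. It follows that $D=\bigcup D_F$ is the largest abelian normal subgroup of $\G$, and it is as required unless it is trivial. If it is trivial, each $\G_F$ is the symmetric group on a subset of the coordinates of $\G_{F'}$, and $U_F$ is the corresponding space of vectors with zero sum. Passing to the union proves the claim.

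\textbf{Step~3}. We show that $\G$ and the translations act on a direct sum of lines containing $V$, permuting these lines, and that $M_0$ moves one of them.

Suppose $D$ exists. If $1\ne y\in D$, the finite dimensional space $(y-1)V$ contains a weight vector of nontrivial weight. All weight spaces of nontrivial weight are finite dimensional, and they are permuted by $\G$ and the $\sigma_\lambda$. By Step~1 their sum is $V$, there are infinitely many of them, and $\G$ permutes them transitively. Some $M_\omega$, and hence by translation $M_0$, moves one of them. The rank one operator $M_0-1$ is injective on that space, so all the spaces are lines.

Suppose instead that $\G$ is the permutation group of a set $\Omega$ as in (a). Conjugation by $\sigma_\lambda$ permutes the transpositions, since they are the elements differing from $1$ by rank one. The points of $\Omega$ correspond to the maximal infinite families of pairwise noncommuting transpositions. So this conjugation is induced by a unique permutation $\pi_\lambda$ of $\Omega$. The operator $\pi_\lambda^{-1}\sigma_\lambda$ commutes with $\G$, has the eigenvector $h_0$, and is therefore scalar. Thus the action of the translations extends to the direct sum of the coordinate lines indexed by $\Omega$.

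\textbf{Step~4}. Take a nonzero vector $u$ on a line moved by $M_0$ and put $v=M_0u$. The image of $M_0-1$ is spanned by $u-v$. Since $M_0$ permutes the lines, $M_0v=u$ and all other lines are fixed pointwise. In terms of the coordinate functionals $u^*,v^*$ this gives $h_0\otimes\kappa_0=(u-v)\otimes(u^*-v^*)$, so that
$$
d_\lambda=\kappa_0(\sigma_{-\lambda}h_0)=(u^*-v^*)\bigl(\sigma_{-\lambda}(u-v)\bigr).
$$
The function $\phi_u(\lambda)=u^*(\sigma_{-\lambda}u)$ is a character on the stabilizer $\Lambda_u$ of the line $\C u$ and vanishes elsewhere. Define $\phi_v$ and $\Lambda_v$ similarly. Recall that the support of $d$ is discrete and generates the noncyclic group $\Lambda$.

If no translation maps $\C u$ to $\C v$, then $d=\phi_u+\phi_v$. Were $\Lambda_u$ dense, a small nonzero $\lambda\in\Lambda_u$ would satisfy $\phi_v(\lambda)=-\phi_u(\lambda)$. Then $d_{2\lambda}=2\phi_u(\lambda)^2\ne0$, contrary to discreteness. The same applies to $\Lambda_v$. So $\Lambda_u=A\Z$ and $\Lambda_v=B\Z$ with $A,B>0$ and $A/B\notin\Q$. Putting $X=\phi_u(A)e_A$ and $Y=\phi_v(B)e_B$, we get
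$$
S=1+\sum_{\lambda>0}d_\lambda e_\lambda=1+\frac X{1-X}+\frac Y{1-Y}=\frac{1-XY}{(1-X)(1-Y)}.
$$
Otherwise $v=\zeta\sigma_Au$ with $\zeta\ne0$, $A\notin\Lambda_u$, and
$$
d_\lambda=2\phi_u(\lambda)-\zeta\phi_u(\lambda-A)-\zeta^{-1}\phi_u(\lambda+A).
$$
Now $d$ has no zeros on $\Lambda_u$. Hence $\Lambda_u=C\Z$ with $C>0$ and $A/C\notin\Q$, and we may choose $0<A<C$. Putting $X=\zeta e_A$ and $XY=\phi_u(C)e_C$, we get
$$
S=1+\frac{2XY-X-Y}{1-XY}=\frac{(1-X)(1-Y)}{1-XY}.
$$
This proves (\ref{eq:beta}) when $\g$ is reducible.

Conversely, assume (\ref{eq:beta}). The two decompositions of $S$ just used show that $\Lambda=A\Z+B\Z$ and that $\e(-ja-kb)d_{jA+kB}$ equals $\delta_{j,0}+\delta_{k,0}$ or $2\delta_{j,k}-\delta_{|j-k|,1}$, respectively. For $\lambda=jA+kB$ multiply $h_\lambda$ by $\e(ja+kb)$ and divide $\kappa_\lambda$ by the same number. The matrix $(\kappa_\omega(h_\lambda))$ becomes the Gram matrix of the vectors $u_j-v_k$, respectively $u_{j-k}-u_{j-k+1}$, where the $u_j$ and $v_k$ are orthonormal. This matrix determines $V$ and the action of $\G$. So the $M_\omega$ act as the corresponding transpositions, and (a) follows.

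\textbf{Step~5}. Let $\epsilon=\pm1$. We claim that $\G$ preserves a nondegenerate form with $\langle y,y'\rangle=\epsilon\langle y',y\rangle$ if and only if $\e(\mu)=-\epsilon$ and the parameters are self-dual. When $\e(\mu)=-\epsilon$, formulas (\ref{eq:dtau}) show that self-duality is equivalent to
\begin{equation}\label{eq:dual}
d_\lambda=\epsilon\chi(\lambda)d_{-\lambda},\qquad\lambda\in\Lambda.
\end{equation}
If these conditions hold, then $\langle h_\omega,h_\lambda\rangle=d_{\omega-\lambda}/\chi(\omega)$ defines such a form on $V$. Each $M_\omega$ is an orthogonal reflection or a symplectic transvection for it.

Conversely, suppose a form is preserved. An isometry differing from $1$ by rank one is such a reflection or transvection. So $\e(\mu)=-\epsilon$ and $\kappa_\omega=c_\omega\langle h_\omega,\cdot\rangle$ with $c_\omega\ne0$. This gives $d_\lambda=\epsilon(c_{\omega+\lambda}/c_\omega)d_{-\lambda}$. The numbers $\lambda$ for which $c_{\omega+\lambda}/c_\omega$ is independent of $\omega$ form a group containing the support of $d$, hence all of $\Lambda$. This quotient is therefore a homomorphism $\chi$ satisfying (\ref{eq:dual}).

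\textbf{Step~6}. Suppose (\ref{eq:beta}) fails. Then $\g$ is irreducible, and Theorem~\ref{th:Baranov} applies.

In its first case $\Pi'$ is a nonzero $\G$-invariant subspace of $\Pi$, so $\Pi'=\Pi$. An element of $1+V\otimes\Pi$ with determinant one lies in a group $SL(U)\subset1+U\otimes U'$, where $U\subset V$ and $U'\subset\Pi$ are finite dimensional and dual to each other. This group is connected and its Lie algebra lies in some $\g_F$, so it is contained in $\overline{\G}$. Since all generators have determinant $\e(\mu)$, the group $\overline{\G}$ is as in (c). It preserves no nondegenerate form, and hence neither does $\G$.

In the second case the $\g$-invariant form is unique up to a factor, so each $\gamma\in\G$ multiplies it by a constant. The constant is $1$, because $\gamma$ fixes a subspace of finite codimension pointwise. Any finitary isometry lies in $Sp(U)$ or $O(U)$ for a nondegenerate finite dimensional subspace $U$. As above, $\overline{\G}$ contains $Sp(U)$ or $SO(U)$, and in the symmetric case $\det M_0=-1$. So $\overline{\G}$ is as in (b). Step~5 decides which of the two cases occurs. $\hfill\square$

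\end{document}
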